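\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\ND}{\texttt{Noisy-Descent}}

\title{One Empty Seat Suffices: Truthful School-Dominant Matchings\\
(and Private Ones with Logarithmic Capacities)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kannan, Morgenstern, Roth and Wu used differential privacy to compute
approximately stable, school-dominant matchings that are approximately truthful
for students under worst-case preferences. They need capacities that grow with
the square root of the number $m$ of schools. We show that leaving one seat empty
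per school is enough for a deterministic and \emph{exactly} truthful mechanism,
and we determine exactly the capacities for which such a mechanism exists. We also
remove the factor $\sqrt m$ from their privacy theorem. Admission thresholds can
be computed with pure differential privacy when capacities are logarithmic, and
for any fixed fraction of empty seats our bound is optimal up to a constant
factor.
\end{abstract}

\section{Introduction}

A clearinghouse that assigns $n$ students to $m$ schools has to choose among the
stable matchings. If it chooses the one that students like best, no student can
gain by misreporting her preferences. If it chooses the one that schools like
best, a student can sometimes obtain a better school by shortening her list.

\citet{KMRW} asked whether this conflict disappears when schools are large and may
be slightly under-enrolled, with no assumptions on preferences. They require three
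properties. The matching must be \emph{$\alpha$-approximately stable}: stable,
except that each school $u$ may leave an $\alpha$ fraction of its $C_u$ seats
empty. It must be \emph{school-dominant}: relative to the school-optimal stable
matching, each school prefers every student it gains to every student it loses.
Finally, the mechanism must be \emph{$\eta$-truthful}: no student can raise her
expected utility by more than $\eta$ by lying. Their main theorem provides all
three, with high probability, when
\begin{equation}\label{eq:old}
C_u=\Omega\Big(\frac{\sqrt m}{\eta\alpha}\cdot\mathrm{polylog}(n)\Big)
\qquad\text{for every school }u.
\end{equation}
It does so by computing differentially private admission thresholds. To our
knowledge, \eqref{eq:old} has remained the best bound both for truthfulness and
for privacy.

We replace \eqref{eq:old} by a necessary and sufficient condition for
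truthfulness, and by a logarithmic condition for privacy.

\subsection{Our Results and Techniques}

Our first result eliminates the dependence on $m$, $n$ and $\eta$.

\begin{theorem}[Informal]\label{inf:exact}
If $C_u\ge 1/\alpha$ for all but at most one school, then a deterministic, exactly
truthful mechanism always finds an $\alpha$-approximately stable, school-dominant
matching. If two schools have $C_u<1/\alpha$, then no mechanism that always finds
such a matching is $\eta$-truthful for any $\eta<1$.
\end{theorem}

The mechanism withholds one seat from every school but one, and then lets the
\emph{students} propose. A counting argument shows that the students' best stable
matching in this smaller market is no better, for any student, than their worst
stable matching in the original market. School dominance follows.

One might insist on more than school dominance, namely that the output be the
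school-optimal stable matching of a market with slightly smaller capacities. We
determine the price of this stricter demand to within a factor of two.

\begin{theorem}[Informal]\label{inf:random}
Lower all capacities by a common random number in $\{0,\dots,r\}$ and output the
school-optimal stable matching. This mechanism is $\frac1{r+1}$-truthful, so
$C_u\ge1/(\eta\alpha)$ suffices. No rule for lowering each capacity by at most $r$
does better than $\frac1{2r+1}$.
\end{theorem}

These two mechanisms are not private, and privacy is part of the formal statement
of the theorem of \citet{KMRW}. We improve that part too. Suppose that scores take
$J$ possible values, let $\beta$ be the failure probability, and write
\[
L=\ln(3mJ/\beta).
\]

\begin{theorem}[Informal]\label{inf:private}
Thresholds that induce an $\alpha$-approximately stable, school-dominant matching
can be computed with $(\eps,\delta)$-differential privacy when
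\[
C_u=\Omega\Big(\frac{L}{\eps\alpha}\cdot
\min\Big\{\frac1\alpha,\ \log\frac2\delta\Big\}\Big)
\qquad\text{for every school }u.
\]
This includes $\delta=0$. For small $\delta$, capacity $\Omega(L/(\eps\alpha))$ is
necessary.
\end{theorem}

\begin{remark}
For lists of length at most $k$, \citet{KMRW} replace $\sqrt m$ by $\sqrt k$. Our
bounds do not depend on the length of the lists, so they improve that result as
well.
\end{remark}

The factor $\sqrt m$ in \eqref{eq:old} pays for privatizing a whole run of
deferred acceptance, during which one student may visit every school. We release
only the final thresholds, and we add noise in such a way that they do not depend
on the order in which schools move. The privacy proof may then use a different
order for each student. If the school holding her always moves last, then the
first time that school decides to stay put, the entire algorithm stops. This
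bounds her influence however many schools she visits.

\section{Related Work}

\subsection{Incentives and Capacities in Matching Markets}

Most incentive guarantees for the side that does not propose assume random
preferences \citep{IM,KP,AKL,AB}. For probabilistic serial, which is a one-sided
mechanism, large capacities alone are known to give good incentives
\citep{KM,Nguyen}.

Our comparison lemma (Lemma~\ref{lem:compare}) has several relatives. Its proof
adapts the counting argument behind the classical decomposition lemma
\citep[see][]{RS}. \citet{Romm}, extending results on entry in \citet{RS}, shows
that a capacity reduction harms certain agents whichever stable mechanism is used.
Lemma~\ref{lem:compare} gives a weak comparison of this kind for all students at
once. It concerns envy-free matchings, whose lattice structure was developed by
\citet{WR}. The idea that a small change in supply can outweigh the choice among
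stable matchings appears in \citet{AKL} for random markets, and in the theorem of
\citet{AL} that regular continuum markets with excess demand have a unique stable
matching for almost all capacities.

\subsection{Charging Privacy Loss to Individuals}

Coordinating an allocation through private prices is due to \citet{HHRRW}, and
through private descending thresholds to \citet{KMRW}. Both use private counters.
Our analysis draws on another line of work, about sequential algorithms in which a
record stops mattering once it contributes to a positive answer. \citet{GLMRT}
bound the privacy loss of such a record by its accumulated chance of being
selected; see also \citet{KMS} and \citet{CL}. \citet{GKKMS} observe that such
algorithms satisfy a one-sided privacy guarantee, which subsampling turns into
pure privacy. We use both ideas. They do not apply directly to deferred
acceptance, since a student who helps to fill one school can later leave and help
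to fill another. Our contribution is the reordering that makes them apply
(Lemma~\ref{lem:privacy}), together with a second reordering that controls the
sampling error (Lemma~\ref{lem:sample}).

\section{Preliminaries}

\subsection{Many-to-one Matching}

Let $U$ be the set of $m$ schools, with integer capacities $C_u\ge1$. Each of the
$n$ students $a$ has a strict order $\succ_a$ on $U\cup\{\emptyset\}$, and she
\emph{lists} the schools that she prefers to $\emptyset$. Each school $u$ gives
the students distinct scores $s_u(a)\in\{0,\dots,J-1\}$ and prefers higher scores;
we write $\succ_u$ for this order.\footnote{If $u$ finds $a$ unacceptable, delete
$u$ from her list before running any of our mechanisms.} A \emph{matching} $\mu$
assigns each student to a school she lists or to $\emptyset$. We write $\mu(u)$
for the set of students at $u$. Student $a$ \emph{desires} $u$ if
$u\succ_a\mu(a)$.

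\begin{definition}
A matching $\mu$ is \emph{feasible} if $|\mu(u)|\le C_u$ for all $u$. It is
\emph{envy-free} if each school prefers all of its students to all students who
desire it. It is \emph{stable with slack} $(r_u)_{u\in U}$ if it is feasible and
envy-free, and every school $u$ that some student desires has
$|\mu(u)|\ge C_u-r_u$.
\end{definition}

Slack $0$ is ordinary stability. Slack $r_u=\alpha C_u$, for $0<\alpha<1$, is the
$\alpha$-approximate stability of \citet{KMRW}. We use two classical facts, which
hold for all nonnegative integer capacities \citep[see][]{RS}.
\begin{itemize}
\item[(F1)] Student-proposing deferred acceptance finds the \emph{student-optimal}
stable matching, which every student weakly prefers to every stable matching.
School-proposing deferred acceptance finds the \emph{school-optimal} stable
matching \citep{GS}.
\item[(F2)] Under student-proposing deferred acceptance, no nonempty set of
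students can misreport so that all of them become strictly better off \citep{DF};
for a single student see also \citet{Roth}.
\end{itemize}
The next two definitions are those of \citet{KMRW}. Throughout, $\mu^*$ is the
school-optimal stable matching for the full capacities $C$.

\begin{definition}
A matching $\mu$ is \emph{school-dominant} if $a\succ_u b$ for every school $u$,
every $a\in\mu(u)\setminus\mu^*(u)$ and every $b\in\mu^*(u)\setminus\mu(u)$.
\end{definition}

\begin{definition}
A mechanism is \emph{$\eta$-truthful} if, for every input, every student $a$, and
every utility function $v:U\cup\{\emptyset\}\to[0,1]$ consistent with $\succ_a$,
no misreport of $\succ_a$ increases $\mathbb E[v(\mu(a))]$ by more than $\eta$.
\end{definition}

\subsection{Thresholds and Differential Privacy}

A vector of \emph{thresholds} $t\in\{0,\dots,J\}^U$ induces the matching $\mu^t$
in which each student $a$ takes her favorite listed school $u$ with
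$s_u(a)\ge t_u$, if there is one. Let $d_u(t)=|\mu^t(u)|$. A student who desires
$u$ under $\mu^t$ has score below $t_u$. Hence $\mu^t$ is envy-free, and nobody
desires a school with threshold $0$. Raising the thresholds of other schools never
causes a student to leave $u$:
\begin{equation}\label{eq:subst}
t\ge t'\ \text{ and }\ t_u=t'_u
\quad\Longrightarrow\quad \mu^{t}(u)\supseteq\mu^{t'}(u).
\end{equation}
Vector inequalities are coordinatewise.

A student's \emph{record} consists of her preferences and her $m$ scores. Two
databases are \emph{neighbors} if one is obtained from the other by replacing a
record.

\begin{definition}[\citealp{DMNS}]
An algorithm $M$ is \emph{$(\eps,\delta)$-differentially private} if
$\Pr[M(D)\in S]\le e^\eps\Pr[M(D')\in S]+\delta$ for all neighbors $D,D'$ and all
sets $S$ of outputs.
\end{definition}

We assume $0<\eps\le1$. If $t$ is computed with $(\eps,\delta)$-differential
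privacy, then the mechanism that outputs $\mu^t$ is $(\eps+\delta)$-truthful
\citep[Section 4]{KMRW}.

\section{Envy-Free Matchings with Empty Seats are School-Dominant}

All of our mechanisms rely on the following comparison.

\begin{lemma}\label{lem:compare}
Let $\nu$ be stable for capacities $q$. Let $\mu$ be envy-free, with
$|\mu(u)|\le q_u$ for every school and equality for at most one school. Then
$\nu(a)\succeq_a\mu(a)$ for every student $a$.
\end{lemma}

\begin{proof}
Suppose that $S=\{a:\mu(a)\succ_a\nu(a)\}$ is nonempty. Every member of $S$ is
assigned to a school by $\mu$. Let $W$ be the set of these schools.

Fix $u\in W$ and $a\in S\cap\mu(u)$. Under $\nu$, student $a$ desires $u$. So
$|\nu(u)|=q_u$, and $b\succ_u a$ for every $b\in\nu(u)$. If
$b\in\nu(u)\setminus\mu(u)$, then $b$ cannot desire $u$ under $\mu$, because $\mu$
is envy-free. Thus $\mu(b)\succ_b u$, that is, $b\in S$. Also
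$S\cap\mu(u)\subseteq\mu(u)\setminus\nu(u)$. Therefore
\begin{equation}\label{eq:count}
|S\cap\nu(u)|\ \ge\ |\nu(u)\setminus\mu(u)|
\ =\ |\mu(u)\setminus\nu(u)|+q_u-|\mu(u)|
\ \ge\ |S\cap\mu(u)|+q_u-|\mu(u)|.
\end{equation}
Summing over $W$ gives $|S|\ge|S|+\sum_{u\in W}(q_u-|\mu(u)|)$. So $|\mu(u)|=q_u$
for all $u\in W$, and by hypothesis $W$ consists of a single school $z$. Then
$S\subseteq\mu(z)$, and \eqref{eq:count} gives $S\subseteq\nu(z)$. But no member
of $S$ has the same school in both matchings.
\end{proof}

\begin{corollary}\label{cor:dominant}
A feasible, envy-free matching $\mu$ in which at most one school is full is
school-dominant.
\end{corollary}

\begin{proof}
Let $b\in\mu^*(u)\setminus\mu(u)$. By Lemma~\ref{lem:compare} with $\nu=\mu^*$,
student $b$ desires $u$ under $\mu$. Hence $u$ prefers every student of $\mu(u)$
to $b$.
\end{proof}

\section{Truthful Mechanisms}

\subsection{Withholding One Seat}

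\begin{algo}[\texttt{One-Seat}]
Fix a school $z$ of smallest capacity. Set $q_z=C_z$, and $q_u=C_u-1$ for
$u\ne z$. Output the student-optimal stable matching for capacities $q$.
\end{algo}

Here is the formal version of Theorem~\ref{inf:exact}.

\begin{theorem}\label{thm:exact}
Fix the capacities and $\alpha\in(0,1)$.
\begin{enumerate}
\item[(a)] \texttt{One-Seat} is $0$-truthful, and no group of students can all
gain by misreporting. Its output is always school-dominant and stable with slack
$1$. If $\alpha C_u\ge1$ for all but at most one school, its output is
$\alpha$-approximately stable.
\item[(b)] Suppose that two schools $x,y$ have $\alpha C_x,\alpha C_y<1$, and
$n\ge C_x+C_y$. If an $\eta$-truthful mechanism outputs an $\alpha$-approximately
stable, school-dominant matching with probability at least $1-\beta$ on every
input, then $\eta\ge1-2\beta$.
\end{enumerate}
\end{theorem}

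\begin{proof}
The capacities $q$ do not depend on the reports, so the incentive claims follow
from (F2). The output is stable for $q$. Relative to $C$, it therefore has slack
$0$ at $z$ and slack $1$ elsewhere. Only $z$ can be full, so
Corollary~\ref{cor:dominant} applies. If at most one school has $\alpha C_u<1$,
that school is $z$. This proves (a). Part (b) is proved in
Appendix~\ref{app:truth}.
\end{proof}

\begin{remark}
Under \texttt{One-Seat}, each school has at most one student fewer than under
$\mu^*$. Indeed, if $u$ loses any student of $\mu^*(u)$, then that student desires
$u$ by Lemma~\ref{lem:compare}, so $u$ has at least $C_u-1$ students. Apart from
this one seat, every student whom a school loses is replaced by a better one.
\end{remark}

\subsection{Letting the Schools Propose}

Let $r$ be an integer with $0\le r\le\min_u C_u$.

\begin{algo}[\texttt{Random-Cut}$(r)$]
Draw $j$ uniformly from $\{0,\dots,r\}$. Output the school-optimal stable matching
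for capacities $(C_u-j)_{u\in U}$.
\end{algo}

The formal version of Theorem~\ref{inf:random} is as follows.

\begin{theorem}\label{thm:random}
\leavevmode
\begin{enumerate}
\item[(a)] \texttt{Random-Cut}$(r)$ is $\frac1{r+1}$-truthful. Its output is
always school-dominant and stable with slack $r$.
\item[(b)] Suppose that two schools $x,y$ have capacity at least $2r+1$, and
$n\ge C_x+C_y$. If an $\eta$-truthful mechanism always outputs the school-optimal
stable matching for some capacities $q_u\in[C_u-r,C_u]$, which may be random and
depend on the reports, then $\eta\ge\frac1{2r+1}$.
\end{enumerate}
\end{theorem}

With $r=\lfloor\alpha\min_uC_u\rfloor$, part (a) gives $\alpha$-approximate
stability and $\eta$-truthfulness whenever all $C_u\ge1/(\eta\alpha)$.

\begin{proof}
The slack is at most $j\le r$. School dominance is trivial for $j=0$ and follows
from Corollary~\ref{cor:dominant} for $j\ge1$.

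Fix a student $a$ with utility function $v$. Let $\underline v_j$ and
$\overline v_j$ be her utilities in the school-optimal and the student-optimal
stable matchings for capacities $(C_u-j)$, when she is truthful. Given $j$, no
report earns her more than $\overline v_j$. This is a case of a theorem of
\citet{DGS}, and we recall the reason. If a report leaves her unmatched, the claim
is clear. If it places her at $u$ in a stable matching, then that matching remains
stable when she lists only $u$. By (F1), student-proposing deferred acceptance
gives her $u$ on that list, and so $v(u)\le\overline v_j$ by (F2).

Lemma~\ref{lem:compare}, with $q_u=C_u-j+1$, gives
$\overline v_j\le\underline v_{j-1}$ for $j\ge1$. Her expected gain is thus at
most
\[
\frac1{r+1}\sum_{j=0}^r(\overline v_j-\underline v_j)
\le\frac1{r+1}\Big(\overline v_0-\underline v_0
 +\sum_{j=1}^r(\underline v_{j-1}-\underline v_j)\Big)
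=\frac{\overline v_0-\underline v_r}{r+1}\le\frac1{r+1}.
\]
This proves (a). Part (b) is proved in Appendix~\ref{app:truth}.
\end{proof}

\section{Private Thresholds with Logarithmic Capacities}

Our private algorithm has a parameter $\lambda\in(0,1]$ and a real enrollment
target $q_u$ for each school. It attaches one noise variable to each school and
threshold. A school reuses that variable for as long as its threshold stays the
same.

\begin{algo}[$\ND(\lambda,q)$]\leavevmode
\begin{enumerate}
\item Draw independent exponential variables $\xi_{u,s}$ of mean $1$, for $u\in U$
and $s\in\{1,\dots,J\}$. Call $u$ \emph{content} at $t$ if
\[
t_u=0\qquad\text{or}\qquad \xi_{u,t_u}\le e^{\lambda(d_u(t)-q_u)}.
\]
\item Start from $t=(J,\dots,J)$. While some school is not content, choose one
such school and lower its threshold by $1$.
\item Output the final vector $t$, and nothing else.
\end{enumerate}
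\end{algo}

There are at most $mJ$ steps. We can now state the upper bounds of
Theorem~\ref{inf:private} formally; the lower bound is Theorem~\ref{thm:lower} in
Appendix~\ref{app:private}.

\begin{theorem}\label{thm:private}
Let $\eps\in(0,1]$, let $\beta,\delta\in(0,1)$, and let $L=\ln(3mJ/\beta)$. Each
of the following algorithms outputs thresholds $t$ such that, with probability at
least $1-\beta$, the matching $\mu^t$ of all $n$ students is school-dominant and
stable with the stated slack.
\begin{enumerate}
\item[(a)] Run $\ND$ with $\lambda=\eps/(6\ln(6/\delta))$ and
$q_u=C_u-1-L/\lambda$. This is $(\eps,\delta)$-differentially private, with slack
\[
r_u=1+\frac{12L\ln(6/\delta)}{\eps}.
\]
\item[(b)] Sample each student independently with probability $p=\eps/4$. Run
$\ND$ on the sample with $\lambda=1$ and $q_u=pC_u-\sqrt{2pC_uL}-L-1$. This is
$(\eps,0)$-differentially private, with slack
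\[
r_u=6\sqrt{\frac{C_uL}{\eps}}+\frac{16L}{\eps}.
\]
\end{enumerate}
In particular, the slack is at most $\alpha C_u$ if
$C_u\ge13L\ln(6/\delta)/(\eps\alpha)$ in (a), or if $C_u\ge81L/(\eps\alpha^2)$ in
(b).
\end{theorem}

The proof uses four lemmas. The first shows that the order of moves is irrelevant.
The second bounds the influence of one student. The last two bound the errors
caused by the noise and by sampling.

Let $t^{u,s}$ be the result of the same descent when school $u$ is \emph{frozen}
at $s$. That is, $t_u=s$ from the start, the other thresholds start at $J$, and
they descend until all schools other than $u$ are content.

\begin{lemma}\label{lem:order}
Fix the database and the noise. For any order of moves, the output $t^*$ of $\ND$
is the greatest vector at which all schools are content. Likewise, $t^{u,s}$ is
the greatest vector with $t_u=s$ at which all schools other than $u$ are content.
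Moreover $t^*=t^{u,t^*_u}$ for every $u$.
\end{lemma}

\begin{proof}
Let all schools be content at $t'$. We claim that $t\ge t'$ throughout the run.
This holds at the start. If $t\ge t'$ and $t_w=t'_w$, then $d_w(t)\ge d_w(t')$ by
\eqref{eq:subst}, so $w$ is content at $t$ and does not move. This proves the
claim. Since all schools are content at $t^*$, the first statement follows. The
same argument proves the second.

Now let $s=t^*_u$. The second statement gives $t^{u,s}\ge t^*$. By
\eqref{eq:subst}, school $u$ is then content at $t^{u,s}$, so the first statement
gives $t^{u,s}\le t^*$.
\end{proof}

\begin{lemma}\label{lem:privacy}
Let $M=\ND(\lambda,q)$, and let $D+a$ be a database $D$ with one record $a$ added.
For every set $S$ of outputs and every $K>0$,
\begin{align}
\Pr[M(D+a)\in S]&\le e^{\lambda}\Pr[M(D)\in S],\label{eq:add}\\
\Pr[M(D)\in S]&\le e^{2\lambda K}\Pr[M(D+a)\in S]+2e^{-K/2}.\label{eq:remove}
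\end{align}
\end{lemma}

\begin{proof}
In this proof, $d_u(t)$ counts only the students of $D$. For $\theta>0$, consider
the procedure that starts from $(J,\dots,J)$ and repeats the following step, where
$u=\mu^t(a)$ is the choice of $a$ at the current thresholds.
\begin{enumerate}
\item[(i)] Check the schools other than $u$ in a fixed order. If one of them is
not content for $D$, lower the threshold of the first such school by $1$.
\item[(ii)] Otherwise, if $u=\emptyset$ or $t_u=0$, stop.
\item[(iii)] Otherwise \emph{test} $u$. Let $y=e^{\lambda(d_u(t)-q_u)}$. If
$\xi_{u,t_u}\le\theta y$, the test succeeds and we stop. If not, the test fails
and we lower $t_u$ by $1$.
\end{enumerate}
Adding $a$ raises the enrollment of $u$ by one and changes no other enrollment. So
the procedure is a run of $M(D)$ when $\theta=1$, and a run of $M(D+a)$ when
$\theta=e^\lambda$. By Lemma~\ref{lem:order}, this particular order of moves does
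not affect either output.

\emph{A variable used in a test is used nowhere else in the run.} Suppose that
$\xi_{u,s}$ is used in a test. Afterwards we have stopped or $t_u<s$, so it is
never used again. At every earlier step with $t_u=s$, the thresholds were at least
as high, so $a$ chose $u$ then as well, by \eqref{eq:subst}. Hence $u$ was skipped
in (i) at those steps. Nor was it tested at those steps, since a test ends the run
or lowers $t_u$.

Let the \emph{transcript} $\tau$ be the sequence of outcomes of all comparisons
made in (i) and (iii). It determines the sequence of thresholds, and hence the
output, in a way that does not depend on $\theta$. The comparisons in (i) do not
involve $\theta$, and each test uses its own independent variable. So the
probability of $\tau$ has the form
\[
P_\theta(\tau)=c(\tau)\,e^{-\theta X(\tau)}\,h_\tau(\theta).
\]
Here $c(\tau)$ is the probability that the untested variables satisfy the
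comparisons recorded in (i), and $X(\tau)$ is the sum of the values $y$ over the
failed tests. The last factor is $h_\tau(\theta)=1-e^{-\theta y}$ if $\tau$ ends
with a successful test of value $y$, and $h_\tau(\theta)=1$ if it ends in (ii).
In both cases $h_\tau(\theta)$ is nondecreasing and $h_\tau(\theta)/\theta$ is
nonincreasing. Using $e^\lambda-1\le2\lambda$, we obtain
\[
P_{e^\lambda}(\tau)\le e^\lambda P_1(\tau),\qquad
P_1(\tau)\le e^{2\lambda X(\tau)}P_{e^\lambda}(\tau),\qquad
P_1(\tau)\le2e^{-X(\tau)/2}P_{1/2}(\tau).
\]
Summing the first inequality over transcripts with output in $S$ gives
\eqref{eq:add}. For \eqref{eq:remove}, apply the second inequality when
$X(\tau)\le K$ and the third when $X(\tau)>K$. The value $\theta=1/2$ need not
correspond to any database. We only use that $\sum_\tau P_{1/2}(\tau)=1$, which
holds because the procedure always stops.
\end{proof}

\begin{lemma}\label{lem:noise}
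With probability at least $1-2\beta/3$, the output $t$ of $\ND(\lambda,q)$
satisfies, for every school $u$,
\[
t_u>0\ \Rightarrow\ d_u(t)\ge q_u-L/\lambda,
\qquad\qquad
t_u<J\ \Rightarrow\ d_u(t)<q_u+L/\lambda+1.
\]
\end{lemma}

\begin{proof}
An exponential variable lies outside $[e^{-L},e^L]$ with probability at most
$2e^{-L}$. So all $mJ$ variables lie in this interval except with probability
$2\beta/3$. Assume they do. The first implication holds because $u$ is content at
the end. For the second, consider the last move of $u$. Just before it, $u$ was
not content, so its enrollment was below $q_u+L/\lambda$. The move adds at most
one student, since scores are distinct. Later moves by other schools add none, by
\eqref{eq:subst}.
\end{proof}

For the sampled algorithm, write $\hat d_u$ for enrollment in the sample and $d_u$
for enrollment among all students. Let $\sigma_u=\sqrt{2pC_uL}$. The output
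depends on the sample, and a union bound over all $(J+1)^m$ outputs would bring
back a polynomial in $m$. Freezing one school avoids this.

\begin{lemma}\label{lem:sample}
With probability at least $1-\beta/3$, the output $t$ of the algorithm in
Theorem~\ref{thm:private}(b) satisfies, for every school $u$,
\[
d_u(t)\ge C_u\ \Rightarrow\ \hat d_u(t)\ge pC_u-\sigma_u,
\qquad\quad
d_u(t)<C_u\ \Rightarrow\ \hat d_u(t)\le p\,d_u(t)+\sigma_u+L.
\]
\end{lemma}

\begin{proof}
Fix $u$, $s$ and the noise. Run the descent on the sample with $u$ frozen at $s$.
Reveal whether a student is in the sample only when, at the current thresholds,
she chooses a school other than $u$. This information suffices to run the descent.
By \eqref{eq:subst}, a student who chooses $u$ at the final vector $t^{u,s}$ has
chosen $u$ throughout, so nothing about her membership has been revealed.
Conditioned on all that has been revealed, $N=d_u(t^{u,s})$ is therefore fixed and
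$\hat d_u(t^{u,s})$ has distribution $\mathrm{Bin}(N,p)$.

If $N\ge C_u$, the Chernoff bound gives
\[
\Pr[\mathrm{Bin}(N,p)<pC_u-\sigma_u]
\le\Pr[\mathrm{Bin}(C_u,p)<pC_u-\sigma_u]\le e^{-\sigma_u^2/(2pC_u)}=e^{-L}.
\]
If $N<C_u$, Bernstein's inequality gives
\[
\Pr[\mathrm{Bin}(N,p)>pN+\sigma_u+L]
\le\exp\Big(-\frac{(\sigma_u+L)^2}{2pC_u+\frac23(\sigma_u+L)}\Big)\le e^{-L}.
\]
So the two implications for $u$ hold at $t^{u,s}$ except with probability
$e^{-L}$. For $s=J$ they always hold, as both enrollments are zero. A union bound
over the other $mJ$ pairs $(u,s)$ costs $\beta/3$. Finally, $t=t^{u,t_u}$ for
every $u$, by Lemma~\ref{lem:order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:private}]
For accuracy it suffices to show that every school $u$ satisfies
\begin{equation}\label{eq:goal}
d_u(t)<C_u,\qquad\text{and}\qquad d_u(t)\ge C_u-r_u\ \text{ if }t_u>0.
\end{equation}
Indeed, $\mu^t$ is then stable with slack $(r_u)$, and it is school-dominant by
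Corollary~\ref{cor:dominant}. The first inequality is trivial when $t_u=J$,
because then $d_u(t)=0$. For privacy, write two neighboring databases as $D+a$ and
$D+b$.

(a) Lemma~\ref{lem:noise} gives \eqref{eq:goal} with $r_u=1+2L/\lambda$, as
claimed. Let $K=2\ln(6/\delta)\ge1$, so that $\lambda=\eps/(3K)$. Applying
\eqref{eq:add} to $a$ and \eqref{eq:remove} to $b$,
\[
\Pr[M(D+a)\in S]\le e^{\lambda+2\lambda K}\Pr[M(D+b)\in S]+e^\lambda\delta/3
\le e^\eps\Pr[M(D+b)\in S]+\delta.
\]

(b) With probability at least $1-\beta$, the conclusions of Lemma~\ref{lem:noise}
(for the sample) and Lemma~\ref{lem:sample} both hold. If $t_u<J$, then
$\hat d_u(t)<q_u+L+1=pC_u-\sigma_u$, and hence $d_u(t)<C_u$. If $t_u>0$, then
\[
p\,d_u(t)\ge\hat d_u(t)-\sigma_u-L\ge q_u-\sigma_u-2L=pC_u-2\sigma_u-3L-1.
\]
Since $L\ge1$ and $p=\eps/4$, this gives
$C_u-d_u(t)\le(2\sigma_u+4L)/p\le r_u$.

For privacy we use the subsampling argument of \citet{GKKMS}. Let $M'$ be the
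sampled algorithm. Condition on whether the added record is sampled. If it is not,
the output is distributed as $M'(D)$. If it is, apply \eqref{eq:add} with
$\lambda=1$ to each sample of $D$. This shows that
\[
(1-p)\Pr[M'(D)\in S]\ \le\ \Pr[M'(D+a)\in S]\ \le\ (1-p+pe)\Pr[M'(D)\in S],
\]
and the same holds for $b$. The probabilities for $D+a$ and $D+b$ are therefore
within a factor $(1+2p)/(1-p)\le e^{4p}=e^\eps$ of each other.

The last sentence of the theorem follows by substitution.
\end{proof}

\section{Conclusions}

Approximate stability, school dominance and student truthfulness are compatible as
soon as all but one of the schools may leave a seat empty, and they are
incompatible otherwise. Privacy is more expensive than truthfulness, but its cost
is logarithmic in the number of schools. As in \citet{KMRW}, our incentive
guarantees are for students only.

Our bounds for privacy match when $\alpha$ is constant. When $\alpha\to0$, they
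differ by a factor of order $\min\{1/\alpha,\log(1/\delta)\}$, and we have not
closed this gap. In particular, we do not know whether pure differential privacy
is possible with $O(L/\eps)$ empty seats per school for all capacities.

\appendix

\section{Truthful Mechanisms Need Empty Seats}\label{app:truth}

Both lower bounds for truthfulness use one family of markets. It elaborates the
standard two-school example, a version of which appears in the appendix of
\citet{KMRW}.

Fix schools $x,y$ and an integer $1\le k\le\min\{C_x,C_y\}$. For $0\le i\le k$,
the market $G_i$ contains the following students.
\begin{itemize}
\item There are $C_x-k$ \emph{fillers} who list only $x$ and are ranked highest by
$x$, and $C_y-k$ fillers who list only $y$ and are ranked highest by $y$.
\item There is a group $P=\{p_1,\dots,p_k\}$. Its first $k-i$ members list
$y\succ x$, and its last $i$ members list only $y$.
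\item There is a group $Q$ of $k$ students who list $x\succ y$.
\end{itemize}
Any further students list nothing. After its fillers, $x$ ranks $P$ and then $Q$.
After its fillers, $y$ ranks $Q$ and then $p_1,\dots,p_k$ in this order. Student
$p_{k-i}$ can turn $G_i$ into $G_{i+1}$ by removing $x$ from her list.

\begin{lemma}\label{lem:gadget}
In $G_i$, give $x$ and $y$ capacities $C_x-k+k_x$ and $C_y-k+k_y$, where
$1\le k_x,k_y\le k$.
\begin{enumerate}
\item[(a)] If $k_x+k_y\le2k-i$, the school-optimal stable matching places no
member of $P$ at $y$.
\item[(b)] If $k_x+k_y>2k-i$, every stable matching places $p_{k-i+1}$ at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fillers are matched in every stable matching, so we remove them and their
seats. This leaves $k_x$ seats at $x$ and $k_y$ at $y$.

(a) Run school-proposing deferred acceptance, and suppose that $y$ is about to
make its first offer to a member of $P$. It has made offers to all of $Q$ and
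holds at most $k_y-1$ of them. So $x$ holds at least $k-k_y+1\ge1$ members of $Q$.
Hence $x$ has already made offers to all of $P$, and it still holds the $k-i$ who
list it. Then $x$ holds at least $2k-i-k_y+1>k_x$ students, which is impossible.

(b) The hypothesis forces $i\ge1$. Suppose that $p_{k-i+1}$ is not at $y$. She
then desires $y$, so $y$ is full and contains none of the last $i$ members of $P$.
Thus at most $2k-i<k_x+k_y$ students are matched, and $x$ has an empty seat. By
stability all of $Q$ is at $x$. This gives $k<k_x$, a contradiction.
\end{proof}

In both proofs below, the manipulating student has utility $1$ for $y$, utility
$\zeta>0$ for $x$, and utility in $[0,\zeta)$ for everything else. We let
$\zeta\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}(b)]
Take $k=1$. Only $x$ and $y$ are listed, and their slack is less than $1$. So
every $\alpha$-approximately stable matching of $G_0$ or $G_1$ is stable. In
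$G_0$, the matching $\mu^*$ places $p_1$ at $x$ and the member of $Q$ at $y$. A
stable matching with $p_1$ at $y$ replaces that member of $Q$ by a student whom
$y$ likes less, so it is not school-dominant. Hence $p_1$ has expected utility at
most $\beta+\zeta$ when she is truthful. By listing only $y$ she obtains at least
$1-\beta$, by Lemma~\ref{lem:gadget}(b). So $\eta\ge1-2\beta-\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}(b)]
Take $k=2r+1$. The capacities chosen by the mechanism have $k_x,k_y\in[k-r,k]$.
Let $\pi_i$ be the probability, on input $G_i$, that $k_x+k_y>2k-i$. Then
$\pi_0=0$. Also $\pi_k=1$, because $2(k-r)=k+1$. So $\pi_{i+1}-\pi_i\ge1/k$ for
some $i<k$. By Lemma~\ref{lem:gadget}, student $p_{k-i}$ has expected utility at
most $\pi_i+\zeta$ in $G_i$, and at least $\pi_{i+1}$ if she lists only $y$. So
$\eta\ge1/k-\zeta$.
\end{proof}

\section{Private Thresholds Need Logarithmically Many Empty Seats}
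\label{app:private}

\citet{KMRW} give an example showing that a private algorithm must leave some
seats empty. A packing argument, in the style of \citet{HT}, bounds how many.

\begin{theorem}\label{thm:lower}
Let every school have capacity $C$, let $n\ge(m+1)(C+1)$ and $J\ge2n$, and let
$0\le r<C$ be an integer. Suppose that an $(\eps,\delta)$-differentially private
algorithm outputs, on every input and with probability at least $1-\beta\ge1/2$,
thresholds $t$ for which $\mu^t$ is stable with slack $r$. Then
\[
r+2\ \ge\ \frac1{2\eps}\ln\frac{\eps}{2\delta+8\beta/(mJ)}.
\]
\end{theorem}

If $\delta\le\beta/(mJ)$ and $\eps\ge\sqrt{\beta/(mJ)}$, this gives
$r=\Omega(L/\eps)$ as $L\to\infty$. Taking $r=\lfloor\alpha C\rfloor$ then gives
$C=\Omega(L/(\eps\alpha))$.

\begin{proof}
Let $k=r+2\le C+1$. In the database $D_0$, each school $u$ has $C+1$ applicants
who list only $u$. Of these, $k$ are \emph{low} and have scores $0,\dots,k-1$ at
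$u$. The other $C+1-k$ are \emph{high}. The remaining students, at least $k$ in
number, list nothing. At each school, the $n-k$ students other than its low
applicants have the $n-k$ highest possible scores. The unused scores therefore
include the blocks $\{jk,\dots,jk+k-1\}$ for $1\le j\le B$, where
$B=\lfloor(J-n)/k\rfloor\ge J/(4k)$.

To form $D_{u,j}$, take $k$ students who list nothing, make them list only $u$,
and give them the scores in block $j$ at $u$. Let $I_j=\{jk+1,\dots,jk+k-1\}$ for
$0\le j\le B$.

A correct output on $D_0$ has $t_u\in I_0$ for every $u$. Indeed, feasibility
forces $t_u\ge1$. The applicant with score $0$ then desires $u$, so $u$ must
enroll at least $C-r=C+2-k$ students. This exceeds the number of high applicants,
which forces $t_u\le k-1$. By the same reasoning, a correct output on $D_{u,j}$
lies in
\[
F_{u,j}=\{t:\ t_u\in I_j,\ \ t_w\in I_0\text{ for all }w\ne u\}.
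\]
The $mB$ sets $F_{u,j}$ with $j\ge1$ are disjoint and contain no correct output
for $D_0$. One of them therefore has probability at most
$\beta/(mB)\le4k\beta/(mJ)$ on input $D_0$. Since $D_{u,j}$ differs from $D_0$ in
$k$ records, applying the definition of privacy $k$ times yields
\[
\frac12\ \le\ e^{\eps k}\Big(\frac{4k\beta}{mJ}+\frac\delta\eps\Big)
\ \le\ \frac{e^{2\eps k}}{\eps}\Big(\frac{4\beta}{mJ}+\delta\Big),
\]
where the last step uses $\eps k\le e^{\eps k}$. Rearranging proves the theorem.
\end{proof}

\end{document}
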